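# Sharp thresholds and a round hierarchy for support recovery under local differential privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many locally private users are needed to recover the support of a sparse mean, for every fixed privacy level and every number of rounds of interaction. For vanishing or fixed signal strength we find the threshold with its exact constant, for all sparsities $s=o(d)$. With $r$ rounds, the logarithm of the dimension is replaced by its $r$-fold iterate. For weak signals in Gaussian noise, the constant is given by an expectile of the normal law. For signals of order $\sqrt{\log d}$ we find the exact polynomial exponent. In an explicit region, every additional round strictly lowers this exponent. The results confirm the conjecture of Butucea, Dubois and Saumard that interaction helps, and close their gap for almost full recovery. All lower bounds hold for fully interactive protocols, while our protocols query each user once.

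## 1. The problem and previous results

User $i\le n$ holds $X^i=\theta+\xi^i\in\mathbb R^d$. All noise coordinates are independent with density $e^{-\phi}$, where $\phi$ is even and convex and $\phi'$ is Lipschitz. "Gaussian noise" means $N(0,1)$.

The support $S$ of $\theta$ has at most $s$ elements. The class $\Theta^+$ requires $\theta_j\ge a$ on $S$, and the class $\Theta^\pm$ requires $|\theta_j|\ge a$ on $S$. We call coordinates in $S$ *signals* and the others *nulls*.

In each round of a protocol, all users simultaneously publish a possibly empty message. A message may depend on the user's data, on public and private randomness, and on all earlier rounds. The protocol is *$\alpha$-private* if, for each value of the public randomness, changing one user's data changes the law of the whole transcript by a factor at most $e^\alpha$. One round is the non-interactive model. An unrestricted number of rounds, written $r=\infty$, is the fully interactive model of [16].

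Define
$$\mathcal R_r=\inf\ \sup_\theta\ \mathbb E\,|\hat S\triangle S|,$$
where the infimum is over $\alpha$-private $r$-round protocols and all estimators $\hat S$.

Throughout, $\alpha>0$ and $\phi$ are fixed, $d\to\infty$, and $s=o(d)$. For a tolerance $h=h_d\in[1,s]$, recovery is *possible* if $\mathcal R_r/h\to0$ and *impossible* if $\liminf\mathcal R_r/h>0$. As in [1, 2], $h=1$ is **exact recovery** and $h=s$ is **almost full recovery**.

### Previous results

Sharp thresholds without privacy are due to Butucea, Ndaoud, Stepanova and Tsybakov [2].

Butucea, Dubois and Saumard [1] studied non-interactive private protocols. For $\alpha\le1$ and $n\alpha^2\gg d\log d$, they located the exact recovery threshold at the order $a\asymp\sqrt{d\log d/(n\alpha^2)}$. Their bounds on the almost full recovery threshold differ by a factor $s$. They left part of the strong-signal regime open, and conjectured that interaction improves both kinds of recovery.

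For $\ell_2$ estimation of sparse means, Duchi and Rogers [5] and Acharya, Canonne, Sun and Tyagi [4] proved interactive lower bounds. The latter authors showed in [3] that interaction saves a factor of order $\log(d/s)$ for sparse Bernoulli means. Their polynomial separation needs block sparsity. These results do not give sharp constants or the dependence on the number of rounds. Large separations between levels of interaction are known for specially constructed problems such as pointer chasing [16, 17].

The order of the private Fisher information is known [7]. There is also an exact efficiency theory in fixed dimension [8], explicit for a scalar Gaussian mean when $\alpha$ is small enough [9].

Related phenomena occur without privacy. In adaptive sensing the threshold for exact recovery involves $\sqrt{2\log s}$ [12–14]. Iterated logarithms govern coin selection with limited rounds, up to multiplicative factors [15]. For strong signals under communication constraints, upper bounds appear in [18].

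## 2. Results

Let $\log_r$ be the $r$-fold iterate of $x\mapsto\max(1,\log x)$, and let $\log_\infty=1$. Put
$$A=\log_r(d/h),\qquad B=\log(s/h),\qquad T=A+B.$$
In Theorems 1 and 2, $r$ may depend on $d$. We call $n^*$ a *sharp threshold* if both of the following hold.

* When $T\to\infty$, for each $\epsilon>0$ recovery is possible if $n\ge(1+\epsilon)n^*$ and impossible if $n\le(1-\epsilon)n^*$.
* When $T$ is bounded, recovery is possible if $n/n^*\to\infty$ and impossible if $n=O(n^*)$.

A *private channel* is an $\alpha$-private kernel acting on a single input. Define
$$J_\alpha=\sup_{k,Q}\ \sum_{l=1}^k\mathbb E\Big(\mathbb E[\phi'(\xi_l)\mid Z]\Big)^2,$$
where $Q$ ranges over private channels on $\mathbb R^k$ and $Z\sim Q(\cdot\mid\xi)$. For $\zeta\sim N(0,1)$, let $\tau_\alpha$ be the expectile defined by
$$e^\alpha\,\mathbb E(\zeta-\tau_\alpha)_+=\mathbb E(\tau_\alpha-\zeta)_+ .\tag{1}$$

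**Theorem 1 (weak signals).** *Let $a\to0$. On both $\Theta^+$ and $\Theta^\pm$, a sharp threshold is*
$$n^*=\frac{2d}{J_\alpha a^2}\Big(\sqrt{\log_r(d/h)}+\sqrt{\log(s/h)}\Big)^2 .$$
*For Gaussian noise, $J_\alpha=\tau_\alpha^2$ for every $\alpha>0$.*

In the regime $n\gg d\log d$ of [1], the critical Gaussian signal is therefore $\tau_\alpha^{-1}\sqrt{2d/n}$ times the following factor.

| Rounds | Exact recovery | Almost full recovery |
|---|---|---|
| $1$ | $\sqrt{\log d}+\sqrt{\log s}$ | $\sqrt{\log(d/s)}$ |
| fixed $r$ | $\sqrt{\log_r d}+\sqrt{\log s}$ | $\sqrt{\log_r(d/s)}$ |
| $\infty$ | $\sqrt{\log s}$, if $s\to\infty$ | possible iff the factor tends to $\infty$ |

To first order, the first row is the non-private threshold of [2] with $n$ replaced by $n\tau_\alpha^2/d$.

For fixed signal strength, a capacity replaces the Fisher information. For laws $M,M'$ and $w\in[0,1]$, put
$$\psi(\lambda)=-\log\int dM^{1-\lambda}\,dM'^{\lambda},\qquad C_w(M,M')=\sup_{0<\lambda<1}\frac{\psi(\lambda)}{(1-\lambda)w+\lambda(1-w)}.$$
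For a private channel on $\mathbb R^k$, let $M_0$ and $M_l$ be its output laws on the inputs $\xi$ and $\xi+ae_l$. Set
$$\mathcal C_w=\sup_{k,Q}\sum_{l=1}^kC_w(M_0,M_l).$$

**Theorem 2 (fixed signals).** *Let $a>0$ be fixed. Then $0<\mathcal C_w<\infty$, and a sharp threshold on $\Theta^+$ is $n^*=dT/\mathcal C_{A/T}$.*

For strong signals, fix $\beta\in(0,1]$. For $0<y\le c\le1$, define
$$G(y,c)=\min_{y\le x\le1}\Big[\max\{1-x^2,\ 1-\beta-(x-c)_+^2\}+2(x-y)^2\Big],$$
$$\gamma_r(b)=\min_{1=b_0\ge b_1\ge\dots\ge b_r=b}\ \max_{1\le t\le r}G(b_t,b_{t-1}),\qquad \gamma_\infty(b)=G(b,b).$$

**Theorem 3 (strong signals).** *Let the noise be Gaussian, $s=d^{1-\beta+o(1)}$, and $a=b\sqrt{2\log d}$ with $0<b\le\sqrt\beta$. Fix $r\in\{1,2,\dots,\infty\}$ and $\epsilon>0$.*

1. *On both classes, $\mathcal R_r\to0$ if $n\ge d^{\gamma_r(b)+\epsilon}$, and $\liminf\mathcal R_r/s>0$ if $n\le d^{\gamma_r(b)-\epsilon}$.*
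2. *With $f(x)=1-2b^2+(2b-x)^2$,*
$$\gamma_1(b)=f\big(\min\{2b,\sqrt\beta\}\big),\qquad \gamma_\infty(b)=f\Big(\min\Big\{2b,\ 1,\ \frac{\beta+b^2}{2b}\Big\}\Big)=\lim_{r\to\infty}\gamma_r(b).$$
3. *If $\max\{\sqrt{\beta/3},\,1-\sqrt{1-\beta}\}\le b<\sqrt\beta$, then $\gamma_1(b)>\gamma_2(b)>\gamma_3(b)>\cdots$.*

*For $b>\sqrt\beta$, part 1 holds with exponent $1-\beta$ for every $r$.*

The interval in part 3 is nonempty for every $\beta\in(0,1)$. For example, $\beta=3/4$ and $b^2=1/3$ give $\gamma_1=80/192$ and $\gamma_\infty=73/192$. So interaction gives a polynomial gain under plain sparsity, and no fixed number of rounds gives the whole gain.

The two hierarchies have different causes. In Theorems 1 and 2, each round discards nulls. In Theorem 3, large signals mask smaller ones in a private message, and each round removes a layer of large signals.

**Scope.** The capacity $\mathcal C_w$, and $J_\alpha$ for non-Gaussian noise, are given variationally. Theorem 3 determines exponents, not constants. The protocols know $s$, $a$ and the noise law.

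**Conventions.** $K$ denotes constants that may depend on fixed parameters, including $\epsilon$, but never on $d$. We write the proofs for countable message sets. For general messages, read probabilities as densities with respect to the transcript law at one fixed input. Lower bounds are proved on $\Theta^+\subset\Theta^\pm$.

## 3. The capacities

Let $P_u$ be the law of $u+\xi_1$, and let $L_u=dP_u/dP_0$. By convexity of $\phi$, $L_u$ is nondecreasing for $u>0$. If $\phi'$ is $c_+$-Lipschitz, then
$$\chi^2(P_u\|P_0)\le e^{c_+u^2}-1,\qquad \|L_u-1-u\phi'\|_{L^2(P_0)}=o(u)\quad(u\to0).\tag{2}$$
The first bound follows, as in [1], from $\phi(x)+\phi(x-2u)-2\phi(x-u)\le c_+u^2$. The second follows by dominated convergence, because $|\log L_u(x)|\le c_+|u|(|x|+|u|)$ and $P_0$ has exponential tails.

For a private channel with input $\xi$, let $f_z$ be the density of $\xi$ given $Z=z$, relative to $P_0^{\otimes k}$. It has mean one, and $\sup f_z\le e^\alpha\inf f_z$. For centered $g\in L^2(P_0)$, Bessel's inequality gives
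$$\sum_l\big(\mathbb E[g(\xi_l)\mid Z=z]\big)^2\le e^\alpha\|g\|^2_{L^2(P_0)}.\tag{3}$$
In particular $J_\alpha<\infty$.

**Lemma 1.** *Let $I=\mathbb E\phi'(\xi_1)^2$. Then $J_\alpha\ge I\tau_\alpha^2>0$. For Gaussian noise, $J_\alpha=\tau_\alpha^2$.*

*Proof.* Suppose first that the noise is Gaussian. For a unit vector $u$, the variable $\zeta=\langle u,\xi\rangle$ is standard normal, and by (1),
$$\mathbb E[\zeta-\tau_\alpha\mid Z=z]\le(\inf f_z)\big(e^\alpha\mathbb E(\zeta-\tau_\alpha)_+-\mathbb E(\tau_\alpha-\zeta)_+\big)=0.$$
Hence $\|\mathbb E[\xi\mid Z]\|\le\tau_\alpha$, and $J_\alpha\le\tau_\alpha^2$.

For the lower bound we use a cap mechanism of the type studied in [10, 11]. Given $x$, rank the vectors $z\in\{\pm1\}^k$ by
$$H(z,x)=k^{-1/2}\sum_lz_l\phi'(x_l).$$
Give weight $e^\alpha$ to the top $\lfloor2^k\,\mathbb P(\zeta>\tau_\alpha)\rfloor$ vectors and weight $1$ to the others. Draw $Z$ proportionally to the weights. The total weight does not depend on $x$, so the channel is private.

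For almost every sequence $\xi$, Lindeberg's theorem shows that $H(z,\xi)$, with $z$ uniform, converges in law to $N(0,I)$ as $k\to\infty$. Its second moments are bounded, so its quantile functions converge in $L^1$. With $\omega(\zeta)=1+(e^\alpha-1)1\{\zeta>\tau_\alpha\}$, we obtain
$$\mathbb E[H(Z,\xi)\mid\xi]\longrightarrow\sqrt I\,\frac{\mathbb E\,\zeta\omega(\zeta)}{\mathbb E\,\omega(\zeta)}=\sqrt I\,\tau_\alpha .$$
The left side is nonnegative, so Fatou's lemma applies. Finally, $\mathbb EH(Z,\xi)\le\sqrt{J_\alpha}$, by conditioning on $Z$ and Cauchy–Schwarz. ∎

The next lemma uses the classical tilting argument of [20].

**Lemma 2.** *Suppose $|\log(dM'/dM)|\le\alpha$, and write $C_w=C_w(M,M')$. Then $C_w\le K\chi^2(M'\|M)$. Moreover, there is a law $R$ with*
$$\mathrm{KL}(R\|M)\le wC_w,\qquad \mathrm{KL}(R\|M')\le(1-w)C_w.$$
*Under $R$, each of $\log(dR/dM)$ and $\log(dR/dM')$ has variance at most $K$ times its mean. In particular, $\mathrm{KL}(M\|M')\le C_0$.*

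*Proof.* Assume $M\ne M'$. Jensen's inequality gives
$$\psi(\lambda)\le\min\{\lambda \mathrm{KL}(M\|M'),\ (1-\lambda)\mathrm{KL}(M'\|M)\}.$$
Both divergences are at most $K\chi^2(M'\|M)$, and the denominator in $C_w$ is at least $\min(\lambda,1-\lambda)$. This proves the first claim.

For $R\propto M^{1-\lambda}M'^\lambda$ we have
$$(1-\lambda)\mathrm{KL}(R\|M)+\lambda \mathrm{KL}(R\|M')=\psi(\lambda).$$
If $0<w<1$, choose $\lambda$ by continuity so that the two divergences are in the ratio $w:(1-w)$. The identity then gives both bounds. For $w=0$ take $R=M$ and let $\lambda\to0$ in the definition of $C_0$. The case $w=1$ is symmetric.

Each of the two log-likelihood ratios $Y$ satisfies $|Y|\le2\alpha$. Therefore $\mathbb E_RY^2\le K\,\mathbb E_R(e^{-Y}-1+Y)=K\,\mathbb E_RY$. ∎

To treat Theorems 1 and 2 together, set
$$\kappa_w=\frac{J_\alpha a^2}{2(\sqrt w+\sqrt{1-w})^2}\ \text{ if }a\to0,\qquad \kappa_w=\mathcal C_w\ \text{ if $a$ is fixed}.$$
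In both cases $n^*=dT/\kappa_{A/T}$.

**Lemma 3.** *The function $w\mapsto\kappa_w/a^2$ is finite, positive and continuous on $[0,1]$. Uniformly in $w$, $\mathcal C_w\le(1+o(1))\kappa_w$.*

*Proof.* We have $dM_l/dM_0=1+\delta_l$, where $\delta_l=\mathbb E[L_a(\xi_l)-1\mid Z]$. By (2) and (3), $\sum_l\delta_l^2\le Ka^2$.

Let $a$ be fixed. Lemma 2 gives finiteness. Randomized response on the sign of one coordinate gives positivity. As a supremum of continuous functions, $\mathcal C_w$ is lower semicontinuous. It is upper semicontinuous because, for $0<w'<1$,
$$\mathcal C_{w'}\le\max\Big\{\frac w{w'},\frac{1-w}{1-w'}\Big\}\,\mathcal C_w .$$

Now let $a\to0$. Since $|\delta_l|\le Ka$ and $\mathbb E\delta_l=0$, Taylor's formula gives, uniformly in $\lambda$ and in the channel,
$$-\log\mathbb E(1+\delta_l)^\lambda=(1+O(a))\,\tfrac12\lambda(1-\lambda)\,\mathbb E\delta_l^2 .$$
Applying (3) to $L_a-1-a\phi'$ gives $\sum_l\mathbb E\delta_l^2\le a^2(J_\alpha+o(1))$. To conclude, note that
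$$\sup_{0<\lambda<1}\frac{\lambda(1-\lambda)}{(1-\lambda)w+\lambda(1-w)}=\frac1{(\sqrt w+\sqrt{1-w})^2}.\qquad∎$$

## 4. One planted coordinate

All our lower bounds, except a final counting bound, use the following construction.

Take a finite set of levels $V\subset[a,\infty)$ containing $a$, and integers $N_u\ge1$ with $\sum_{u\in V}(N_u-1)<s$. Let $\vartheta$ be uniform among the vectors having $N_u-1$ coordinates equal to $u$ for each $u\in V$, and zeros elsewhere. Let $N_0>d-s$ be the number of zeros. Let $j$ be a uniformly chosen zero coordinate of $\vartheta$.

For a law $\mu$ on $\mathbb R$, let $\mathbb P_\mu$ be the joint law of $\vartheta$, $j$ and the transcript $Z$ when each user's $j$th coordinate has law $\mu$ and the other coordinates have means given by $\vartheta$. Write $\mathbb P_u$ for $\mathbb P_{P_u}$.

Let $u\in V\cup\{0\}$. Under $\mathbb P_u$, given $\theta=\vartheta+ue_j$ and $Z$, the index $j$ is uniform among the $N_u$ coordinates of $\theta$ equal to $u$. So a procedure with maximal risk $\mathcal R$ satisfies
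$$2\mathcal R\ge N_0\,p_0+N_a\,p_1,\qquad p_0=\mathbb P_0(j\in\hat S),\quad p_1=\mathbb P_a(j\notin\hat S).\tag{4}$$
The right side is an average over the public randomness. We fix a value of that randomness for which (4) holds.

Given the data, the probability of a transcript $z$ of the first $t$ rounds factorizes as $\prod_iq_i^t(z\mid X^i)$. This is the standard rectangle property, used for example in [19]. The factor $q_i^t$ depends on round $t$ only through user $i$'s message, and summing over that message gives $q_i^{t-1}$. Privacy gives $\sup_xq_i^t(z\mid x)\le e^\alpha\inf_xq_i^t(z\mid x)$.

Define the random function
$$F_i^t(y)=\frac{\int q_i^t(Z\mid x_j=y,\,x_{-j})\prod_{l\ne j}P_{\vartheta_l}(dx_l)}{\inf_xq_i^t(Z\mid x)}\in[1,e^\alpha].$$
We omit $t$ for the whole transcript. Write $\mu F=\int F\,d\mu$, and write $\operatorname{Var}_uF$ for the variance of $F$ under $P_u$.

Let $\mathcal F_t$ be generated by $\vartheta$, $j$ and the first $t$ rounds. Let $\mathrm{KL}_t(v)$ be the divergence $\mathrm{KL}(\mathbb P_v\|\mathbb P_0)$ between the conditional laws of round $t$ given $\mathcal F_{t-1}$.

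**Lemma 4.** *Let $u,v\in V\cup\{0\}$.*

* **(a)** $\mathbb E_u\operatorname{Var}_uF_i^t\le K/N_u$.
* **(b)** *Given $\mathcal F_{t-1}$, the laws of user $i$'s next message under $\mathbb P_v$ and $\mathbb P_0$ agree within a factor $e^{2\alpha}$. Moreover,*
$$\mathrm{KL}_t(v)\le K\sum_i\mathbb E_0\big[(P_vF_i^t-P_0F_i^t)^2\mid\mathcal F_{t-1}\big].$$
* **(c)** $\mathrm{KL}(\mathbb P_u\|\mathbb P_\mu)\le Kn\min\{\chi^2(\mu\|P_u)/N_u,\ \mathrm{TV}(\mu,P_u)^2\}$.
* **(d)** $\mathrm{KL}(\mathbb P_0\|\mathbb P_a)\le n\,\mathcal C_0/N_0$.

*Proof.* (a) Fix $\theta$ and $Z$, and consider the bounded function $q_i^t(Z\mid\cdot)/\inf q_i^t$ of an independent observation with mean $\theta$. Its centered conditional expectations given single coordinates are orthogonal. Their variances therefore sum to at most $e^{2\alpha}$. Now average over $j$.

(b) Let $\delta_i^t=P_vF_i^t/P_0F_i^t-1$. Given $\mathcal F_{t-1}$, the messages of round $t$ are independent under either law. User $i$'s message has likelihood ratio $(1+\delta_i^t)/(1+\delta_i^{t-1})$, which proves the first claim. This ratio has conditional mean one under $\mathbb P_0$. Its conditional $\chi^2$ divergence is therefore
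$$\frac{\operatorname{Var}_{\mathbb P_0}(\delta_i^t\mid\mathcal F_{t-1})}{(1+\delta_i^{t-1})^2}\le e^{2\alpha}\,\mathbb E_0[(\delta_i^t)^2\mid\mathcal F_{t-1}].$$
Use $\mathrm{KL}\le\chi^2$ and $P_0F_i^t\ge1$, and sum over $i$.

(c) We have $d\mathbb P_\mu/d\mathbb P_u=\prod_i(1+\delta_i)$, where $1+\delta_i=\mu F_i/P_uF_i$. Fix $\vartheta$ and $j$. Let $Q_i$ be the private channel from $X^i$ to the whole transcript, with all other users' data drawn with mean $\vartheta+ue_j$. Then $1+\delta_i$ is the output likelihood ratio of $Q_i$ when the law of $X^i_j$ alone is changed to $\mu$. Hence $\mathbb E_u\delta_i=0$, and
$$\mathrm{KL}(\mathbb P_u\|\mathbb P_\mu)=\sum_i\mathbb E_u[-\log(1+\delta_i)]\le K\sum_i\mathbb E_u\delta_i^2.\tag{5}$$
Now use $\delta_i^2\le\chi^2(\mu\|P_u)\operatorname{Var}_uF_i$ together with (a), or use $|\delta_i|\le K\,\mathrm{TV}(\mu,P_u)$.

(d) When $u=0$, the channel $Q_i$ does not depend on $j$. Regard it as a channel on the $N_0$ null coordinates. For $\mu=P_a$, the term $\mathbb E_0[-\log(1+\delta_i)]$ in (5) is an average of its divergences $\mathrm{KL}(M_0\|M_j)$. By Lemma 2, these sum over $j$ to at most $\mathcal C_0$. ∎

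## 5. Lower bounds in Theorems 1 and 2

Take $V=\{a\}$ and $N_a=s$. Put $w=A/T$ and $D=d/h$.

Suppose $T$ is bounded and $n=O(n^*)$. Lemma 4(d) gives $\mathrm{KL}(\mathbb P_0\|\mathbb P_a)=O(1)$. Thus $p_0+p_1\ge\frac12e^{-\mathrm{KL}}$ is bounded below, and (4) gives $\mathcal R\ge s/K\ge h/K$.

Now suppose $T\to\infty$ and $n\le(1-4\epsilon)n^*$, with $\epsilon$ small. Assume for a contradiction that $\mathcal R=o(h)$ along a subsequence. By (4),
$$p_0=o(1/D),\qquad p_1=o(e^{-B}).\tag{6}$$
Pass to a further subsequence on which $w\to w_0$.

**Case $w_0=0$.** Here $B\sim T$. Lemmas 3 and 4(d) give $\mathrm{KL}(\mathbb P_0\|\mathbb P_a)\le(1-4\epsilon+o(1))B$. On the other hand, data processing and (6) give
$$\mathrm{KL}(\mathbb P_0\|\mathbb P_a)\ge(1-p_0)\log(1/p_1)-\log2\ge(1-o(1))B,$$
a contradiction.

**Case $w_0>0$.** Here $A\to\infty$ and $T\le KA$, so $r$ is finite. We construct a law $\mathbb Q$ whose likelihood ratios against both $\mathbb P_0$ and $\mathbb P_a$ are controlled.

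*The first round.* Given $(\vartheta,j)$, let $M_i$ and $M_i'$ be the laws of user $i$'s first message under $\mathbb P_0$ and $\mathbb P_a$. By the definition of $\mathcal C_w$, for large $d$,
$$\mathbb E_{\vartheta,j}\sum_iC_w(M_i,M_i')\le n\,\mathcal C_w/N_0\le(1-3\epsilon)T.$$
By Markov's inequality, the sum is at most $(1-2\epsilon)T$ with probability at least $\epsilon$.

Under $\mathbb Q$, draw $(\vartheta,j)$ conditionally on this event. Draw the first messages independently from the laws $R$ that Lemma 2 provides for $(M_i,M_i')$. Draw all later rounds from their conditional laws under $\mathbb P_a$.

Let $\Lambda_t=\log(d\mathbb Q/d\mathbb P_0)$ on $\mathcal F_t$, and let $\Lambda'=\log(d\mathbb Q/d\mathbb P_a)$. The variable $\Lambda'$ is $\mathcal F_1$-measurable. Apart from a term at most $\log(1/\epsilon)$, and conditionally on $(\vartheta,j)$, the variables $\Lambda_1$ and $\Lambda'$ have means at most $(1-2\epsilon)A$ and $(1-2\epsilon)B$. Their variances are at most $KA$ and $KB$. Chebyshev's inequality gives
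$$\mathbb Q\big(\Lambda_1>(1-\epsilon)A\big)\to0,\qquad \mathbb Q(\Lambda'>B+K)\le\tfrac14 .\tag{7}$$

*Later rounds.* Let $A_1=A$ and $A_t=e^{A_{t-1}}$, so that $A_r=\log D$. Put $y_t=(1-\epsilon)A_t$. By Lemma 4(a, b), Cauchy–Schwarz and (2),
$$\mathbb E_0\,\mathrm{KL}_t(a)\le Kna^2/N_0\le KA .$$
The negative part of a log-likelihood ratio has mean at most one. So for $t\ge2$,
$$\mathbb E_{\mathbb Q}[(\Lambda_t-\Lambda_{t-1})_+\mid\mathcal F_{t-1}]\le \mathrm{KL}_t(a)+1.$$
On the event $\{\Lambda_{t-1}\le y_{t-1}\}$, changing measure from $\mathbb Q$ to $\mathbb P_0$ on $\mathcal F_{t-1}$ costs at most $e^{y_{t-1}}=A_t^{1-\epsilon}$. Markov's inequality now yields
$$\mathbb Q(\Lambda_{t-1}\le y_{t-1},\ \Lambda_t>y_t)\le\frac{1+KA\,A_t^{1-\epsilon}}{y_t-y_{t-1}}\le KA\,e^{-\epsilon A_{t-1}} .$$
The sum over $t\ge2$ is at most $KAe^{-\epsilon A}\to0$, uniformly in $r$.

Together with (7), this shows that with $\mathbb Q$-probability at least $1/2$ we have both $\Lambda_r\le\log D$ and $\Lambda'\le B+K$. Splitting this event according to whether $j\in\hat S$ gives
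$$\tfrac12\le Dp_0+e^{B+K}p_1 .$$
This contradicts (6). ∎

## 6. Upper bounds in Theorems 1 and 2

### 6.1 Monotone channels

A channel that is good for signals equal to $a$ need not detect larger signals. The next lemma lets us obtain monotonicity at no cost.

**Lemma 5.** *Let $Q$ be a private channel on $\mathbb R^k$ with finitely many outputs. Let $g\in L^1(P_0)$ be nondecreasing, and let $u_0,\dots,u_k$ be functions of the output. There is a private channel with the same outputs such that:*

* *the value of $\mathbb E[u_0(Z)+\sum_{l\ge1}u_l(Z)g(\xi_l)]$ is at least its value for $Q$;*
* *for each $l\ge1$, the mean of $u_l(Z)$ on input $x$ is nondecreasing in $x_l$.*

*Proof.* Let $\underline q(z)=\inf_xQ(z\mid x)$. The probability vectors $q$ with $\underline q\le q\le e^\alpha\underline q$ form a polytope containing every $Q(\cdot\mid x)$. On input $x$, use the first vertex, in a fixed order, that maximizes
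$$\sum_zq(z)\Big[u_0(z)+\sum_lu_l(z)g(x_l)\Big].$$
This channel is private and has the first property.

Suppose $x,x'$ differ only in coordinate $l$. If $g(x_l)=g(x_l')$, the same vertex is chosen. Otherwise, adding the two optimality inequalities gives
$$\big(g(x_l)-g(x_l')\big)\big(\mathbb E[u_l\mid x]-\mathbb E[u_l\mid x']\big)\ge0.\qquad∎$$

We call the $k$ inputs of a channel its *slots*.

**Lemma 6.** *Fix $w,\epsilon\in(0,1)$ and put $c=(1-\epsilon)\kappa_w$. There are a fixed private channel on some $\mathbb R^k$, fixed positive weights $\pi_l$ summing to one, numbers $\lambda_l\in(0,1)$, and scores $Y_l$ computed from the output, with the following property for large $d$.*

*On input $\theta+\xi$, if all coordinates of $\theta$ other than $\theta_l$ vanish, then*
$$\log\mathbb Ee^{\lambda_lY_l}\le-w\pi_lc\quad\text{if }\theta_l=0,$$
$$\log\mathbb Ee^{-(1-\lambda_l)Y_l}\le-(1-w)\pi_lc\quad\text{if }\theta_l\ge a.$$
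*If the other coordinates are arbitrary, both bounds hold with right side $Ka^2$. When $a\to0$, the same channel has a second family of scores that does the same for $\theta_l\le-a$.*

*Proof.* Both capacities can be approached by channels with finitely many outputs, by quantizing the output. Below, discarding a slot means filling it with simulated noise.

*Fixed $a$.* Choose a finite channel and numbers $\lambda_l$ with $\sum_l\omega_l\psi_l>c$. Here $\psi_l=\psi(\lambda_l)$ for the pair $(M_0,M_l)$, and $\omega_l^{-1}=(1-\lambda_l)w+\lambda_l(1-w)$.

Fix the functions $Y_l=\log(M_l/M_0)$. For any channel with the same outputs, define $\eta_l,\eta_l'$ on the input $\xi$ by
$$e^{-\eta_l}=\mathbb Ee^{\lambda_lY_l},\qquad e^{-\eta_l'}=\mathbb E\big[e^{-(1-\lambda_l)Y_l}L_a(\xi_l)\big].$$
For the chosen channel, $\eta_l=\eta_l'=\psi_l$. Apply Lemma 5, with $g=L_a$, to the objective
$$-\sum_l\omega_l\big[(1-\lambda_l)e^{\psi_l-\eta_l}+\lambda_le^{\psi_l-\eta_l'}\big].$$
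For the new channel put $c_l=\omega_l[(1-\lambda_l)\eta_l+\lambda_l\eta_l']$. The inequality $e^x\ge1+x$ gives $\sum c_l\ge\sum\omega_l\psi_l>c$.

Adding a constant to $Y_l$ leaves $c_l$ unchanged. Choose the constant so that $\eta_l=wc_l$, which forces $\eta_l'=(1-w)c_l$. By Lemma 5, the mean of $e^{-(1-\lambda_l)Y_l}$ is nonincreasing in $x_l$. So the bound at $\theta_l=a$ extends to all $\theta_l\ge a$.

Discard the slots with $c_l\le0$ and take $\pi_l\propto c_l$. The bound $Ka^2$ holds because the scores are bounded and $a$ is fixed.

*The case $a\to0$.* Choose a finite channel whose functions $v_l=\mathbb E[\phi'(\xi_l)\mid Z]$ satisfy $\sum\mathbb Ev_l^2>(1-\epsilon)J_\alpha$. Keep these functions fixed, and apply Lemma 5 to
$$\sum_l\mathbb E[2v_l(Z)\phi'(\xi_l)-v_l(Z)^2].$$
For the new channel put $\rho_l=\mathbb E[v_l\phi'(\xi_l)]$ and $\nu_l=\mathbb Ev_l^2$. Discard the slots with $\rho_l\le0$, and set $I_l=\rho_l^2/\nu_l\ge2\rho_l-\nu_l$. Then $\sum I_l>(1-\epsilon)J_\alpha$.

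Before applying the channel, multiply its inputs by independent uniform signs $\sigma_l$, and publish the signs. Let $U_l=\sigma_lv_l(Z)\rho_l/\nu_l$. By symmetry of the noise and Lemma 5, $\mathbb EU_l$ is odd and nondecreasing in $\theta_l$, whatever the other coordinates are. If those coordinates vanish, (2) gives
$$\mathbb EU_l=I_l\theta_l(1+o(1)),\qquad \mathbb EU_l^2\to I_l\qquad(\theta_l\to0).$$

Take
$$\lambda_l=\lambda=\frac{\sqrt w}{\sqrt w+\sqrt{1-w}},\qquad Y_l=aU_l-\lambda a^2I_l,\qquad \pi_l\propto I_l.$$
Since $U_l$ is bounded, $\log\mathbb Ee^{xU_l}\le x\mathbb EU_l+\frac12x^2\mathbb EU_l^2+K|x|^3$ for $|x|\le1$. For $\theta_l=0$ and for $a\le\theta_l\le\sqrt a$, the two logarithms in the lemma are therefore at most
$$-\tfrac12\lambda^2a^2I_l(1-o(1))\qquad\text{and}\qquad-\tfrac12(1-\lambda)^2a^2I_l(1-o(1)),$$
as required. For $\theta_l>\sqrt a$, monotonicity gives $\mathbb EU_l\ge I_l\sqrt a/2$, and the second logarithm is at most $-a^{3/2}/K$.

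With arbitrary other coordinates, we still have $\mathbb EU_l=0$ if $\theta_l=0$ and $\mathbb EU_l\ge0$ if $\theta_l\ge a$. This gives the bound $Ka^2$. For negative signals use $-U_l$. ∎

### 6.2 The first round

We assume only that $A\ge\log_rD$, where $D=d/h$, and that $T=A+B\to\infty$. This also covers the case of bounded $T$, by increasing $A$ slowly.

It suffices to work along a subsequence on which $A/T\to w_0$. Fix a small $\epsilon$, and apply Lemma 6 with
$$w=\frac{w_0+4\epsilon}{1+8\epsilon}.$$

Partition the coordinates uniformly at random into *cells*, padding with simulated nulls if necessary. Each cell consists of $k$ *classes*, and class $l$ has $\lceil\pi_l\sqrt d\rceil$ coordinates. By Hoeffding's inequality for sampling without replacement [21], with probability $1-o(d^{-2})$ every class has a fraction at most $\delta=s/d+d^{-1/8}$ of signals. We condition on such a partition; the other partitions contribute $o(1)$ to the risk.

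Put
$$m_l=\Big\lceil\frac{(1+8\epsilon)T}{\pi_lc}\Big\rceil,\qquad N=\max_l m_l\lceil\pi_l\sqrt d\rceil .$$
Give each cell its own $N$ users. For slot $l$, make a list containing each coordinate of class $l$ exactly $m_l$ times, and pad it to length $N$ with simulated noise. Assign this list to the users by a uniform permutation, independently for each slot and cell.

Each user applies the channel to the $k$ assigned coordinates. A coordinate *survives* if its $m_l$ scores have a nonnegative sum. On $\Theta^\pm$, it survives if this holds for either family of scores. The number of users is
$$(1+o(1))\,\frac{1+8\epsilon}{1-\epsilon}\cdot\frac{dT}{\kappa_w}.\tag{8}$$

Fix a coordinate in class $l$. Let $H$ count its uses in which another slot holds a signal. Then $H$ is at most a sum of $k-1$ independent hypergeometric variables, each with $m_l$ draws and success fraction at most $\delta$. Their moment generating functions are bounded by the binomial ones [21, Theorem 4]. Since $m_la^2=O(T)$,
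$$\mathbb Ee^{Ka^2H}\le\exp\big(km_l\delta(e^{Ka^2}-1)\big)=e^{o(T)}.$$
Apply Chernoff's bound and Lemma 6 conditionally on the assignment, and then average. For large $d$,
$$\mathbb P(\text{a given null survives})\le e^{-A-3\epsilon T},\qquad \mathbb P(\text{a given signal is lost})\le e^{-B-3\epsilon T}.\tag{9}$$

### 6.3 Later rounds

Put $x_1=A+\epsilon T$ and $x_{t+1}=\min\{e^{x_t},\log D\}$. Stop at the first index $\bar r$ with $x_{\bar r}\ge\log D$. Since $x_1\ge\log_rD$, we have $\bar r\le r$.

In round $t=2,\dots,\bar r$, test each surviving coordinate with $\lceil Kx_t/a^2\rceil$ fresh users, who report its sign by randomized response. A report has mean zero for a null, and mean at least $a/K$ in absolute value for a signal. By Hoeffding's inequality, both error probabilities can be made at most $e^{-2x_t}$. The final survivors form $\hat S$.

In every round $t\ge1$, a null survives with probability at most $e^{-(1+\epsilon)x_t}$. Abort and output $\emptyset$ if more than
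$$s+2de^{-(1+\epsilon)x_t}+d^{3/4}$$
coordinates survive round $t$. Given the past, the number of surviving nulls is a sum of independent variables in $[0,2\sqrt d]$, one per cell or per coordinate. Chernoff's bound shows that the abort probability is at most $e^{-d^{1/4}/2}$ per round.

The sequence $x_t$ at least doubles at each step except possibly the last. The later rounds therefore use at most
$$\frac K{a^2}\Big[(s+d^{3/4})\log D+d\sum_te^{-\epsilon x_t}\Big]=o(dT/a^2)$$
users. Here we used $s\log D=s\log(d/s)+sB=o(dT)$.

The expected number of false positives is at most $dD^{-1-\epsilon}=o(h)$. By (9), the expected number of false negatives is at most
$$s\big(e^{-B-3\epsilon T}+Ke^{-2x_2}\big)+o(1)=o(h).$$
The term with $x_2$ is present only if $\bar r\ge2$, and then $2x_2-B\to\infty$.

By Lemma 3, the ratio of (8) to $dT/\kappa_{A/T}$ becomes arbitrarily close to one as $\epsilon\to0$. Together with Section 5 and Lemma 1, this proves Theorems 1 and 2. ∎

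## 7. Proof of Theorem 3

Write $\ell=\sqrt{2\log d}$. The functions $G$ and $\gamma_t$ are continuous, and $G(y,c)$ is nondecreasing in $c$. Also $1-\beta\le G\le1$, and for $t\ge2$,
$$\gamma_t(y)=\min_{y\le c\le1}\max\{\gamma_{t-1}(c),G(y,c)\}.\tag{10}$$
It follows that $G(y,y)\le\gamma_t(y)\le\gamma_{t-1}(y)$.

### 7.1 The exponents

The expression minimized in $G(y,c)$ is the larger of
$$f_1=1-x^2+2(x-y)^2\qquad\text{and}\qquad f_2=1-\beta+\big[2(x-y)^2-(x-c)_+^2\big].$$
For $y=b$, the function $f_1=f$ decreases up to $x=2b$ and then increases, while $f_2$ is increasing. They cross at $\sqrt\beta$ if $c=1$, and at $(\beta+b^2)/(2b)$ if $c=b$. This gives the two formulas in part 2.

For $0<\epsilon<1$, apply the map $u\mapsto u+\epsilon(1-u)$ to $x$, $y$ and $c$. It strictly decreases $f_1$ unless $f_1=0$. It multiplies the nonnegative bracket in $f_2$ by $(1-\epsilon)^2$. So it does not increase $G$, and it strictly decreases every value of $G$ above $1-\beta$. Since the map fixes $1$, we obtain two facts:

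* $G(y,y)$ is nonincreasing in $y$;
* $\gamma_r(b')<\gamma_r(b)$ whenever $b<b'<1$ and $\gamma_r(b)>1-\beta$.

The first fact, equally spaced levels $b_t$, and uniform continuity give $\gamma_r(b)\to G(b,b)$.

Under the hypothesis of part 3, the minimizer for $G(b,b)$ is the crossing point $x_*=(\beta+b^2)/(2b)>b$. To its left, $f_1>G(b,b)$. At $x_*$ and to its right, raising $c$ above $b$ strictly increases $f_2$. Hence $G(b,c)>G(b,b)$ for all $c>b$.

Every chain from $1$ to $b$ has a step from some $c>b$ to $b$. Thus $\gamma_r(b)>G(b,b)\ge1-\beta$ for all finite $r$. For $b'$ slightly above $b$, (10) and the second fact give
$$\gamma_{r+1}(b)\le\max\{\gamma_r(b'),G(b,b')\}<\gamma_r(b).$$
This proves parts 2 and 3.

### 7.2 The upper bound

By part 2, it suffices to treat finite $r$. Take an optimal chain $(b_t)$. Call a coordinate *active* if it has not yet been selected.

In round $t$, put $(y,c)=(b_t,b_{t-1})$ and let $x$ attain $G(y,c)$. Each of $n'=\lfloor n/r\rfloor$ fresh users computes, for all active $j$,
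$$g_j=\operatorname{sign}(X_j)\,1\{|X_j|>x\ell\}.$$
The user publishes independent uniform signs $\sigma_j$, and a bit $Y\in\{\pm1\}$ with conditional mean
$$\tanh(\alpha/2)\,\operatorname{sign}\Big(\sum_j\sigma_jg_j\Big),\qquad \operatorname{sign}(0)=0.$$
This is a variant of the mechanism of [6]. It is private, and
$$\mathbb E[\sigma_jY]=\tanh(\alpha/2)\ \mathbb E[g_j]\ \mathbb P\Big(\sum_{l\ne j}\sigma_lg_l\in\{0,1\}\Big).\tag{11}$$
For a null coordinate this mean is zero.

A sum of $m$ uniform signs lies in $\{0,1\}$ with probability at least $1/(2\sqrt{m+1})$. By Jensen's inequality, the probability in (11) is at least $\frac12(1+\sum_l\mathbb Eg_l^2)^{-1/2}$.

If $t\ge2$, assume inductively that all active coordinates satisfy $|\theta_j|\le c\ell$. No assumption is needed for $t=1$, since then $(x-c)_+=0$. Gaussian tail bounds give
$$\sum_l\mathbb Eg_l^2\le2d^{1-x^2}+2s\,d^{-(x-c)_+^2},$$
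and $|\mathbb Eg_j|\ge d^{-(x-y)^2-o(1)}$ whenever $|\theta_j|\ge y\ell$. For such $j$, the square of (11) is at least $d^{-G(y,c)-o(1)}$.

Select $j$ if the sum of its $n'$ scores $\sigma_jY$ exceeds $\sqrt{8n'\log d}$ in absolute value. By Hoeffding's inequality, with probability at least $1-2d^{-3}$ the round selects no null and selects every active $j$ with $|\theta_j|\ge y\ell$. This continues the induction. After $r$ rounds, the risk is at most $2rd^{-2}$.

### 7.3 The lower bound for finite $r$

Use Section 4 with
$$V=\{a,a+1,a+2,\dots\}\cap[a,\ell],\qquad N_a=\lceil s/2\rceil,\qquad N_u=\Big\lceil\frac{s}{2|V|}\Big\rceil\quad(u\in V\setminus\{a\}).$$
Then $N_0=d^{1-o(1)}$, and $N_u=d^{1-\beta+o(1)}$ for $u\in V$. The next lemma quantifies how these signals mask the planted coordinate.

**Lemma 7.** *Fix $b\le y\le c\le1$. Uniformly over measurable $F:\mathbb R\to[1,e^\alpha]$ and $v\in[0,y\ell]$,*
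$$(P_vF-P_0F)^2\le d^{-G(y,c)+o(1)}\,\mathcal E(F),\qquad \mathcal E(F)=1+\sum_{u\in V\cup\{0\},\ u\le c\ell}N_u\operatorname{Var}_uF .$$

*Proof.* For $k\in\mathbb Z$, put
$$\bar F_k=\int_k^{k+1}F,\qquad \Delta_k^2=\min_{m\in\mathbb R}\int_{k-1}^{k+1}(F-m)^2.$$
Then $\int_k^{k+1}|F-\bar F_k|\le\Delta_k$ and $|\bar F_k-\bar F_{k-1}|\le\sqrt2\,\Delta_k$. Summation by parts gives
$$\begin{aligned}P_vF-\bar F_0={}&\sum_k\int_k^{k+1}(F-\bar F_k)\,dP_v+\sum_{k\ge1}P_v[k,\infty)\,(\bar F_k-\bar F_{k-1})\\&-\sum_{k\le0}P_v(-\infty,k)\,(\bar F_k-\bar F_{k-1}).\end{aligned}$$
Applying this at $v$ and at $0$ yields
$$|P_vF-P_0F|\le6\sum_k\Delta_k\exp\Big(-\tfrac12\big(\operatorname{dist}(k,[0,y\ell])-1\big)_+^2\Big).$$
The terms with $|k|>2\ell$ sum to at most $d^{-1+o(1)}$, which is negligible.

For each of the $O(\ell)$ remaining terms, put $x=k/\ell$. We have $\Delta_k\le K$. Bounding the density of $P_u$ from below on $[k-1,k+1]$ gives $\operatorname{Var}_uF\ge\Delta_k^2\,d^{-(x-u/\ell)^2-o(1)}$. Using $u=0$ and the nearest level in $V\cap[a,c\ell]$, we obtain
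$$\Delta_k^2\le\mathcal E(F)\,d^{-E(x)+o(1)},\qquad E(x)=\max\{0,\ 1-x^2,\ 1-\beta-\operatorname{dist}(x,[b,c])^2\}.$$

It remains to check that $E(x)+2\operatorname{dist}(x,[0,y])^2\ge G(y,c)$ for all $x$.

* On $[y,1]$ this is the definition of $G$.
* On $[1,\infty)$ the left side is increasing.
* On $[0,y]$ the left side is at least $\max\{1-y^2,1-\beta\}\ge G(y,c)$. For $x<b$ this uses $b^2\le\beta$.
* For $x<0$ the left side is at least $1$. ∎

Let $n\le d^\gamma$. Write $\mathrm{TV}_t(v)$ for the total variation distance between $\mathbb P_v$ and $\mathbb P_0$ on $\mathcal F_t$. Note that $\mathrm{TV}_0(v)=0$.

**Claim.** *If $y\in[b,1]$ and $\gamma_t(y)>\gamma$, there is $\eta>0$ such that, for large $d$, $\mathrm{TV}_t(v)\le d^{-\eta}$ for all $v\in V$ with $v\le y\ell$.*

*Proof.* We use induction on $t$. We first find $c\ge y$ such that $G(y,c)>\gamma$ and $\mathrm{TV}_{t-1}(u)$ is polynomially small at all levels $u\le c\ell$.

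For $t=1$, take $c=1$. For $t\ge2$, let $c$ be the largest point of $[y,1]$ with $\gamma_{t-1}(c)\ge\gamma_t(y)$. The induction hypothesis applies at $c$. If $c<1$, apply (10) at points decreasing to $c$ to get $G(y,c)\ge\gamma_t(y)$. If $c=1$, then $G(y,c)=\gamma_1(y)\ge\gamma_t(y)$.

For $u\in V\cup\{0\}$ with $u\le c\ell$, define the $\mathcal F_{t-1}$-measurable variable
$$W_u=N_u\sum_i\mathbb E_0[\operatorname{Var}_uF_i^t\mid\mathcal F_{t-1}].$$
The function $F_i^t$ depends on round $t$ only through user $i$'s message. By Lemma 4(b), replacing $\mathbb E_0$ by $\mathbb E_u$ in this definition costs a factor at most $e^{2\alpha}$. Lemma 4(a) then gives $\mathbb E_uW_u\le Kn$.

Fix $\delta>0$ with $\gamma+2\delta<G(y,c)$. Then
$$\mathbb P_0(W_u>nd^\delta)\le Kd^{-\delta}+\mathrm{TV}_{t-1}(u).$$
The union $\mathcal B$ of these $O(\ell)$ events has polynomially small probability under $\mathbb P_0$. Outside $\mathcal B$, Lemmas 4(b) and 7 give
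$$\mathrm{KL}_t(v)\le nd^{\delta-G(y,c)+o(1)}\le d^{-\delta}.$$
The triangle inequality and the conditional Pinsker inequality give
$$\mathrm{TV}_t(v)\le \mathrm{TV}_{t-1}(v)+\mathbb P_0(\mathcal B)+d^{-\delta/2}.\qquad∎$$

If $\gamma<\gamma_r(b)$, the claim with $y=b$ gives $p_0+p_1\ge1-o(1)$. By (4), $\mathcal R\ge(1/4-o(1))s$.

### 7.4 Unlimited interaction

Take $V=\{a\}$ and $N_a=s$. Let $x=\min\{2b,1,(\beta+b^2)/(2b)\}$, and suppose $n\le d^{f(x)-\epsilon}$.

If $x=2b$, then $\chi^2(P_a\|P_0)\le d^{2b^2}=d^{1-f(x)}$. Lemma 4(c) gives $\mathrm{KL}(\mathbb P_0\|\mathbb P_a)\to0$.

Otherwise, let $\mu$ be $P_a$ conditioned on $(-\infty,x\ell]$. The discarded mass $p$ satisfies $p\le\min\{1/2,d^{-(x-b)^2}\}$. Direct computation gives
$$\chi^2(\mu\|P_0)\le4e^{a^2}\,\mathbb P(\zeta\le x\ell-2a)\le4d^{1-f(x)},\qquad \chi^2(\mu\|P_a)\le2p,\qquad \mathrm{TV}(\mu,P_a)=p.$$
If $x=1$, then $p^2\le d^{-f(x)}$. If $x=(\beta+b^2)/(2b)$, then $p/s\le d^{-f(x)+o(1)}$. By Lemma 4(c), both $\mathrm{KL}(\mathbb P_0\|\mathbb P_\mu)$ and $\mathrm{KL}(\mathbb P_a\|\mathbb P_\mu)$ tend to zero.

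In every case, Pinsker's inequality gives $\mathrm{TV}(\mathbb P_0,\mathbb P_a)\to0$. By (4), $\mathcal R\ge(1/2-o(1))s$.

### 7.5 The case $b>\sqrt\beta$

The classes shrink as $a$ increases, and $\gamma_1(\sqrt\beta)=1-\beta$. This gives the upper bound.

The lower bound is trivial for $\beta=1$. Otherwise $s\to\infty$ and $n=o(s)$. Let $S$ be a uniform $s$-subset. For a fixed set $\hat S$, the event $|\hat S\triangle S|\le s/2$ requires $|\hat S|\le2s$ and $|\hat S\cap S|\ge s/2$. Its probability is at most $2^s(2s/d)^{s/2}\le e^{-s}$.

By privacy, the transcript law on any data is at most $e^{\alpha n}$ times one fixed law. Every procedure therefore achieves $|\hat S\triangle S|\le s/2$ with probability at most $e^{\alpha n-s}\to0$. This completes the proof of Theorem 3. ∎

## References

1. C. Butucea, A. Dubois, A. Saumard. Phase transitions for support recovery under local differential privacy. *Math. Stat. Learn.* 6 (2023), 1–50. arXiv:2011.14881.
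2. C. Butucea, M. Ndaoud, N. Stepanova, A. Tsybakov. Variable selection with Hamming loss. *Ann. Statist.* 46 (2018).
3. J. Acharya, C. Canonne, Z. Sun, H. Tyagi. The role of interactivity in structured estimation. COLT 2022. arXiv:2203.06870.
4. J. Acharya, C. Canonne, Z. Sun, H. Tyagi. Unified lower bounds for interactive high-dimensional estimation under information constraints. NeurIPS 2023. arXiv:2010.06562.
5. J. Duchi, R. Rogers. Lower bounds for locally private estimation via communication complexity. COLT 2019.
6. J. Duchi, M. Jordan, M. Wainwright. Minimax optimal procedures for locally private estimation. *J. Amer. Statist. Assoc.* 113 (2018).
7. L. Barnes, W.-N. Chen, A. Özgür. Fisher information under local differential privacy. arXiv:2005.10783.
8. L. Steinberger. Efficiency in local differential privacy. *Ann. Statist.* 52 (2024).
9. N. Kalinin, L. Steinberger. Efficient estimation of a Gaussian mean with local differential privacy. arXiv:2402.04840.
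10. A. Bhowmick, J. Duchi, J. Freudiger, G. Kapoor, R. Rogers. Protection against reconstruction and its applications in private federated learning. arXiv:1812.00984.
11. H. Asi, V. Feldman, K. Talwar. Optimal algorithms for mean estimation under local differential privacy. ICML 2022.
12. J. Haupt, R. Castro, R. Nowak. Distilled sensing: adaptive sampling for sparse detection and estimation. *IEEE Trans. Inform. Theory* 57 (2011).
13. R. Castro. Adaptive sensing performance lower bounds for sparse signal detection and support estimation. *Bernoulli* 20 (2014).
14. M. Malloy, R. Nowak. Sequential testing for sparse recovery. *IEEE Trans. Inform. Theory* 60 (2014).
15. A. Agarwal, S. Agarwal, S. Assadi, S. Khanna. Learning with limited rounds of adaptivity: coin tossing, multi-armed bandits, and ranking from pairwise comparisons. COLT 2017.
16. M. Joseph, J. Mao, S. Neel, A. Roth. The role of interactivity in local differential privacy. FOCS 2019.
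17. M. Joseph, J. Mao, A. Roth. Exponential separations in local differential privacy. SODA 2020.
18. C. Amiraz, R. Krauthgamer, B. Nadler. Distributed sparse normal means estimation with sublinear communication. arXiv:2102.03060.
19. M. Braverman, A. Garg, T. Ma, H. Nguyen, D. Woodruff. Communication lower bounds for statistical estimation problems via a distributed data processing inequality. STOC 2016.
20. C. Shannon, R. Gallager, E. Berlekamp. Lower bounds to error probability for coding on discrete memoryless channels I. *Information and Control* 10 (1967).
21. W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58 (1963).
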